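\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\exc}{exc}

\title{The stabilisation time of majority dynamics on perfect trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every even $k\geq 2$, we prove that majority dynamics on the perfect $k$-ary tree of diameter $D$, started from uniformly random opinions, stabilises in time $(c_k+o(1))D$ with high probability. The constant $c_k$ is positive, and we express it through a decay rate on the infinite regular tree. For the cubic tree we show that the stabilisation time is $c_2D+O(1)$ in probability. This proves a conjecture and answers a question of Benjamini, Zakharov and Zhukovskii.
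\end{abstract}

\section{Introduction}

Let $G$ be a graph in which all degrees are finite and odd. Given initial opinions $\xi_0\in\{-1,1\}^{V(G)}$, {\it majority dynamics} is defined by
$$
\xi_t(v)=\sign\sum_{u\in N_G(v)}\xi_{t-1}(u),\qquad t\geq 1.
$$
We say that $v$ {\it switches to $s$} at time $t\geq 2$ if $\xi_{t-2}(v)=-s$ and $\xi_t(v)=s$. Goles and Olivos~\cite{GO} showed that only finitely many switches occur in a finite graph, so that the {\it stabilisation time}
$$
\tau(G;\xi_0)=\min\{t:\ \xi_{t+2}=\xi_t\}
$$
is finite.

Throughout the paper, $k\geq2$ is a fixed even integer, $\TT$ is the infinite $(k+1)$-regular tree, $o$ is a vertex of $\TT$, and the initial opinions are independent and uniform. Let
$$
p_t=\PP(o\text{ switches at time $t$ in the dynamics on }\TT),
$$
and let $\sigma$ be the last time at which $o$ switches ($\sigma=0$ if it never does). Benjamini, Chan, O'Donnell, Tamuz and Tan~\cite[Theorem 1]{BCOTT} proved that
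\begin{equation}\label{eq:fix}
\sum_t p_t\leq 2(k+1),\qquad\text{and hence }\sigma<\infty\text{ almost surely.}
\end{equation}

The {\it perfect $k$-ary tree} $T$ of height $h$ is a ball of radius $h$ in $\TT$, rooted at its centre. Its diameter is $D=2h$, and we write $\tau=\tau(T;\xi_0)$. Benjamini, Zakharov and Zhukovskii~\cite{BZZ} determined the worst-case stabilisation time of every finite tree with odd degrees; for $T$ it equals $D-3$. For random opinions and $k=2$, they found constants $c_->1/4$ and $c_+<1/3$ such that whp\footnote{With high probability, that is, with probability tending to $1$ as $D\to\infty$.} $c_-D<\tau<c_+D$. For $k\geq4$ they obtained the lower bound $\tau=\Omega(\sqrt D)$. They conjectured that the normalised stabilisation time converges in probability when $k=2$, and asked for the order of $\tau$ when $k\geq 4$. Our main result settles both problems.

\begin{theorem}\label{th:1}
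For every even $k\geq 2$, the limit $\rho_k=\lim_{t\to\infty}p_t^{1/t}$ exists and belongs to $(0,1]$. As $D\to\infty$,
$$
\frac{\tau}{D}\ \longrightarrow\ c_k:=\frac{1}{1+2\log_k(1/\rho_k)}>0\qquad\text{in probability.}
$$
\end{theorem}

If $c_k=1$, then random opinions are asymptotically as slow as the worst ones. In every other case we can locate $\tau$ up to an additive constant.

\begin{theorem}\label{th:2}
Let $k\geq2$ be even. Then $c_k<1$ if and only if $\EE\sigma<\infty$. In this case $p_t=\Theta(\rho_k^t)$, and there is $C=C(k)$ such that, for all $D$ and all integers $1\leq t\leq D-C$,
$$
1-e^{-\Lambda/C}\leq\PP(\tau\geq t)\leq C\Lambda,\qquad\text{where }\Lambda=k^{(c_kD-t)/(2c_k)}.
$$
\end{theorem}

\begin{theorem}\label{th:3}
We have $c_2<1$. Consequently, for the perfect binary tree and every $\omega(D)\to\infty$, whp
$$
|\tau-c_2D|\leq\omega(D).
$$
\end{theorem}

The lower bound in Theorem~\ref{th:2} shows that $\omega(D)$ cannot be replaced by a constant. By~\cite{BZZ}, $c_2\in(1/4,1/3)$. For $k\geq4$ we have not been able to exclude that $c_k=1$.

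\paragraph{Proof strategy.}
As observed in~\cite{BZZ}, a late switch is always the end of a long path whose vertices switch one after another. The lower bounds there come from paths that are prepared in advance by attaching stable subtrees to them. We show that prepared paths, which we call {\it fuses}, account for all late switches up to a subexponential factor. Like Kanoria and Montanari~\cite{KM}, we study a subtree by prescribing the opinions of its parent as an external input.

The main step is Lemma~\ref{lm:A}: almost surely, there is a time after which the root of an infinite subtree can switch only by copying a switch of its parent, {\it whatever the parent does}. We deduce this from~\eqref{eq:fix} and from the fact that sparse sets defined equivariantly from the initial opinions span few edges. The lemma allows us to cut a path into independent pieces and to glue pieces together at a bounded cost. As a result, the probability of a fuse of length $m$ is both submultiplicative and supermultiplicative up to constants, and so it is $\Theta(\lambda^m)$ for some $\lambda>0$. First and second moment computations then give $\rho_k=k\lambda$ and the bounds on $\tau$.

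\medskip
Section~\ref{sc:pre} collects definitions and basic tools. We prove Lemma~\ref{lm:A} in Section~\ref{sc:A} and study fuses in Section~\ref{sc:fuses}. Theorem~\ref{th:1} is proved in Section~\ref{sc:th1}, and the other two theorems in Section~\ref{sc:th2}. Section~\ref{sc:dis} lists the questions that remain.

\section{Preliminaries}\label{sc:pre}

Constants in the asymptotic notation may depend on $k$ and on parameters that have been fixed, but not on times, lengths of paths or $D$. For integers, $t\equiv i$ means that $t-i$ is even.

\subsection{Waves and branches}

The {\it trajectory} of $v$ is the sequence $(\xi_t(v))_{t\geq0}$. An {\it input} is a vertex whose trajectory is prescribed; we use the same word for this trajectory. The dynamics is the unique family of trajectories that has the given initial opinions and inputs and obeys the majority rule at all other vertices. In particular, turning a vertex into an input with its own trajectory changes nothing. The dynamics is monotone in the initial opinions and the inputs. On a tree, the pairs $(v,t)$ split into two {\it classes} according to the parity of $t+\mathrm{dist}(o,v)$, and the classes do not interact.

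A {\it wave} is a path $v_2\ldots v_t$ in which every $v_i$ switches at time $i$, all to the same opinion. If a vertex obeying the majority rule switches to $s$ at time $t\geq3$, then one of its neighbours switches to $s$ at time $t-1$. No vertex switches to $s$ at both times $t-2$ and $t$. Hence, in a tree without inputs, every switch is the end of a wave.

A {\it branch} is an infinite rooted tree in which every vertex has $k$ children, together with an input that acts as the parent of the root. The root has depth $0$. The {\it truncation of height $n\geq 1$} is obtained by deleting all vertices of depth greater than $n$ and keeping the remaining initial opinions. A switch at time $t$ is {\it spontaneous} if the parent of the vertex does not switch to the same opinion at time $t-1$. The previous paragraph gives the following, in a branch and in its truncations:
\begin{equation}\label{eq:descend}
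\begin{gathered}
\text{if $w_0$ switches spontaneously to $s$ at time $t$, then there is a descending path}\\
\text{$w_0w_1\ldots w_{t-2}$ in which every $w_j$ switches spontaneously to $s$ at time $t-j$.}
\end{gathered}
\end{equation}
The {\it activity time} of a branch is
$$
A=\sup\bigl(\{2\}\cup\{t:\text{ under some input, the root switches spontaneously at time }t\}\bigr).
$$
It is a function of the initial opinions in the branch.

\begin{claim}\label{cl:trunc}
\begin{enumerate}
\item[(a)] Under any input, the root of the truncation of height $n$ has the same opinions as the root of the branch up to time $n$, and it makes no spontaneous switch after time $\min(n,A)$.
\item[(b)] Suppose that $A\leq\ell$ and that the input equals $-1$ at all times greater than $\ell+2$. Then the root does not switch after time $\ell+5$, and it has the same trajectory in the branch and in all truncations of height at least $\ell+5$.
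\end{enumerate}
\end{claim}

\begin{proof}
By induction on $t$, the two processes agree at time $t$ on all vertices of depth at most $n-t$. In the truncation, a vertex of depth $n-1$ never switches, since $k$ of its neighbours are leaves that copy it. So the path in~\eqref{eq:descend} that starts at the root ends at depth at most $n-2$, which gives $t\leq n$. The same switch then occurs in the branch, and $t\leq A$. This proves (a). In (b), any switch of the root after time $\ell+5$ would be spontaneous, so the statement follows from (a).
\end{proof}

A sequence $z=(z_t)_{t\geq0}$ of opinions is {\it $M$-settled} if $z_{t+2}=z_t$ for all $t\geq M$. For each $M$ there are finitely many such sequences. The next claim extends the strong stability of~\cite{BZZ} to all $k$ and all settled trajectories.

\begin{claim}\label{cl:program}
For every $M$-settled sequence $z$, there is an event of positive probability on which the root has trajectory $z$ under every input, both in the branch and in all its truncations of height at least $M+2$.
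\end{claim}

On this event we say that the branch is {\it programmed to $z$}.

\begin{proof}
For a $0$-settled sequence $y$, let $W(y)$ be the event that the root has trajectory $y$ under the input $(y_{t+1})_{t\geq0}$. We first show that $\PP(W(y))>0$. Fix $j\in\{0,1\}$. By~\eqref{eq:fix} and symmetry, there is $t_0$ such that, with positive probability, $\xi_t(o)=y_j$ in $\TT$ for all $t\geq t_0$ with $t\equiv j$. Reset the finitely many initial opinions within distance $t_0$ of $o$ to $y_j$. By monotonicity, we get that, with positive probability, $\xi_t(o)=y_j$ for all $t\equiv j$. This persists when a neighbour of $o$ is replaced by the constant input $y_j$. The resulting events for $j=0$ and $j=1$ concern different classes, so they are independent, and their intersection is $W(y)$.

On $W(y)$ the root has trajectory $y$ under the same input in every truncation as well. Indeed, this input never switches, so every switch of the root is spontaneous, and Claim~\ref{cl:trunc}(a) applies.

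Now require that, for every $j\leq M$, all vertices of depth $j$ have initial opinion $z_j$, and that $W((z_{M+1+t})_{t\geq0})$ holds at every vertex of depth $M+1$. This has positive probability. By induction on $t$, every vertex of depth $j\leq M+1$ has opinion $z_{t+j}$ at time $t$. For $j\leq M$ this is because its $k$ children form a majority. For $j=M+1$ it is because, at every time $r<t$, its parent had the required opinion $z_{r+M}=z_{r+M+2}$.
\end{proof}

The tree $\TT$ consists of two branches whose roots are parents of each other. Programming one of them, we obtain for every fixed settled input $y$
\begin{equation}\label{eq:settled}
\PP(\text{under the input $y$, the root switches at some time}\geq t)=O(\PP(\sigma\geq t)).
\end{equation}

\subsection{Dynamics along a path}

Consider a path whose vertices $v_i$ are indexed by consecutive integers. If $v_i$ is an inner vertex of degree $k+1$, then its $k-1$ neighbours off the path are its {\it side neighbours}. We regard $v_i$ as their parent. Along the path we only follow the class of the pairs $(v_i,t)$ with $t\equiv i$. For such $t$ we write $x_i(t)=\xi_t(v_i)$, and $S_i(t-1)$ denotes the sum of the opinions of the side neighbours of $v_i$ at time $t-1$. This sum is odd, and
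$$
x_i(t)=\sign\bigl(x_{i-1}(t-1)+x_{i+1}(t-1)+S_i(t-1)\bigr).
$$
When $x_i$ is used as an input, its values at times $t\not\equiv i$ are set to $-1$.

The next claim says that, in the absence of spontaneous switches at the side, a wave locks the path behind it.

\begin{claim}\label{cl:lock}
Let $L\geq2$ and $t'\leq\infty$. Suppose that $v_{i-2},\ldots,v_{i+2}$ have degree $k+1$ and obey the majority rule, and that none of their side neighbours switches spontaneously at a time in the open interval $(L,t')$.
\begin{enumerate}
\item[(a)] If $v_i$ switches to $s$ at a time $t\equiv i$ with $L+3\leq t\leq t'$, then there is $j\in\{i-1,i+1\}$ such that $x_j(r)=s$ and $sS_j(r-1)\geq1$ for all $r\equiv j$ with $t-1\leq r\leq t'$.
\item[(b)] If $t'\geq i+1$ and $v_{i-1},v_{i+1}$ switch at times $i-1,i+1$ respectively, then $x_i(t)=x_i(i-2)$ for all $t\equiv i$ with $L<t\leq i-2$.
\end{enumerate}
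\end{claim}

\begin{proof}
(a) Some neighbour of $v_i$ switches to $s$ at time $t-1$. For a side neighbour this switch would be spontaneous, so without loss of generality it is $v_{i-1}$. For the same reason $v_{i-2}$ switches to $s$ at time $t-2$. We prove by induction on $r\in[t-2,t']$ that $x_j(r)=s$ and $sS_j(r-1)\geq1$, where $j\in\{i-2,i-1\}$ and $j\equiv r$.

For $r\in\{t-2,t-1\}$ we have $x_j(r)=s$ and $x_{j+1}(r-1)=-s$, which forces $sS_j(r-1)\geq1$. Let $r\geq t$. Since $x_j(r-2)=s$, a switch of a side neighbour of $v_j$ to $-s$ at time $r-1$ would be spontaneous. Hence $sS_j(r-1)\geq sS_j(r-3)\geq1$. The other vertex of the pair $v_{i-2},v_{i-1}$ has opinion $s$ at time $r-1$, so $x_j(r)=s$.

(b) Otherwise $v_i$ switches at a time $t\equiv i$ with $L+3\leq t\leq i-2$, and (a) excludes one of the two assumed switches.
\end{proof}

\section{The activity time is finite}\label{sc:A}

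In this section we prove the following.

\begin{lemma}\label{lm:A}
Almost surely, $A<\infty$.
\end{lemma}

\subsection{Auxiliary claims}

A {\it factor set} is a subset $U$ of $V(\TT)$ given by a measurable function of $\xi_0$ that commutes with the automorphisms of $\TT$. Put
$$
\den(U)=\PP(o\in U),\qquad \exc(U)=\EE\bigl[(\deg_U(o)-2)\mathbf{1}_{o\in U}\bigr],
$$
where $\deg_U(o)$ is the number of neighbours of $o$ in $U$. The next claim is known; see Cs\'oka, Mester and Pete~\cite{CMP}, and Rahman~\cite{Rahman} for related bounds. We include the standard argument.

\begin{claim}\label{cl:sparse}
For every $\eta>0$ there is $\delta>0$ such that every factor set $U$ with $\den(U)<\delta$ satisfies $\exc(U)\leq\eta\den(U)$.
\end{claim}

\begin{proof}
Consider the $(k+1)$-regular configuration model on $n$ vertices. Given a set of $j\leq n/4$ vertices, reveal the partners of its half-edges one at a time. Each step creates an edge inside the set with conditional probability at most $2j/n$. So the probability that some $j$-set spans at least $(1+\eta/2)j$ edges is at most
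$$
(en/j)^j\,2^{(k+1)j}\,(2j/n)^{(1+\eta/2)j}=\bigl(O((j/n)^{\eta/2})\bigr)^j .
$$
For small $\delta$, the sum over $1\leq j\leq\delta n$ tends to $0$. The expected number of cycles of any fixed length is bounded. Hence there are $(k+1)$-regular multigraphs $G_n$, converging locally to $\TT$, in which every set of $j\leq\delta n$ vertices spans at most $(1+\eta/2)j$ edges.

The indicator of $o\in U$ can be approximated in $L^1$ by symmetric rules that only read the opinions in a ball around $o$. Apply these rules in $G_n$ with independent uniform opinions. By Chebyshev's inequality and a diagonal argument, $G_n$ has a set of $(\den(U)+o(1))n$ vertices that spans $(\den(U)+\exc(U)/2+o(1))n$ edges. The claim follows.
\end{proof}

For $Z\subseteq V(\TT)$, let $\overline Z$ be the smallest superset of $Z$ that contains every path of length at most $16$ with both ends in $\overline Z$. Call a nonempty subtree of $\TT$ {\it bushy} if its minimum degree is at least $2$ and each of its vertices is within distance $6$ of a vertex of degree at least $3$ in the subtree.

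\begin{claim}\label{cl:bushy}
If $Z$ is a factor set and $\den(Z)$ is small enough, then almost surely the $5$-neighbourhood of $\overline Z$ contains no bushy subtree.
\end{claim}

\begin{proof}
Let $B$ be the number of vertices in a ball of radius $16$. Take $\delta$ from Claim~\ref{cl:sparse} with $\eta=1/(2B)$, and assume that $6B^2\den(Z)<\delta$. Let $Y_0=Z$, and obtain $Y_{j+1}$ from $Y_j$ by adding all paths of length at most $16$ with both ends in $Y_j$. Then $\overline Z=\bigcup_jY_j$ and $\den(Y_{j+1})\leq B\den(Y_j)$.

Every vertex of $Y_{j+1}\setminus Y_j$ has degree at least $2$ in $Y_{j+1}$, and it lies within distance $16$ of a vertex of $Y_j$ whose degree has increased. By the union bound and invariance,
$$
\exc(Y_{j+1})-\exc(Y_j)\geq\den(Y_{j+1}\setminus Y_j)/B.
$$
As $\exc(Z)\geq-2\den(Z)$, we get $\exc(Y_j)\geq\den(Y_j)/B-3\den(Z)$. If $\den(Y_j)<\delta$, then Claim~\ref{cl:sparse} gives $\den(Y_j)\leq6B\den(Z)$, and so $\den(Y_{j+1})<\delta$. By induction, $\den(\overline Z)\leq6B\den(Z)$.

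Let $U$ be the union of all bushy subtrees in the $5$-neighbourhood of $\overline Z$. This is a factor set (it is measurable by compactness), and $\den(U)\leq 6B^2\den(Z)<\delta$. All degrees in $U$ are at least $2$, and every vertex of $U$ is within distance $6$ of one of degree at least $3$. Thus $\den(U)/B\leq\exc(U)\leq\den(U)/(2B)$, and $U$ is almost surely empty.
\end{proof}

From now on we view the branch as a part of $\TT$. Let $\xi$ be the dynamics on $\TT$, and let $Z$ be the set of vertices that switch in $\xi$ after time $L$. By~\eqref{eq:fix}, we may fix $L\geq2$ so large that Claim~\ref{cl:bushy} applies to $Z$. We count a vertex among its own descendants.

\begin{claim}\label{cl:near}
Let $\xi'$ be the dynamics on the branch under an arbitrary input. If a vertex $w$ of depth at least $L+6$ switches spontaneously in $\xi'$ at a time $t>L$, then $\overline Z$ contains a descendant of $w$ at distance at most $5$ from $w$.
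\end{claim}

\begin{proof}
At a vertex of depth $d$, the processes $\xi$ and $\xi'$ agree up to time $d$. So $w\in Z$ if $t\leq L+6$. We proceed by induction on $t$. Let $t>L+6$, and let $w=w_0,w_1,\ldots$ be the path from~\eqref{eq:descend}. We may assume that $w_3,w_4\notin Z$.

The vertex $w_4$ switches at time $t-4$ in $\xi'$ but not in $\xi$. Therefore, the two processes differ at its parent $w_3$ at some time $r\leq t-5$ with $r\equiv t-5$. Take the first such $r$. Then $r>L+9$, and $w_3$ switches at time $r$ in $\xi'$, because it does not in $\xi$. Apply Claim~\ref{cl:lock}(b) with $v_{t-j}=w_j$, $i=t-3$ and $t'=t-2$. It shows that a side neighbour $u$ of one of $w_1,\ldots,w_5$ switches spontaneously in $\xi'$ at a time in $(L,t-2)$.

By the induction hypothesis, each of $u$ and $w_6$ has a descendant in $\overline Z$ at distance at most $5$. The path between these descendants has length at most $16$ and contains $w_5$. Hence $w_5\in\overline Z$.
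\end{proof}

\subsection{Proof of Lemma~\ref{lm:A}}

By~\eqref{eq:settled}, almost surely every vertex switches finitely many times whenever its own branch is driven by a settled input. We work on this event.

Let $X$ be the set of vertices $w$ of the branch with the following property: for every $M$, some input at the parent of the root makes $w$ switch spontaneously after time $M$. Suppose that $A=\infty$, so that the root belongs to $X$. By~\eqref{eq:descend}, every vertex of $X$ has a child in $X$.

We claim that there is no descending path $w_0\ldots w_6$ in $X$ such that each of $w_0,\ldots,w_5$ has only one child in $X$. Suppose there is one. Choose $M\geq 2$ so that the other children of these six vertices make no spontaneous switch after time $M$ under any input. Consider an input under which $w_0$ switches spontaneously at a time $t>M+6$. The path in~\eqref{eq:descend} must begin with $w_0\ldots w_6$. By Claim~\ref{cl:lock}(b), $w_3$ has the same opinion at all times $r\equiv t-5$ with $M<r\leq t-5$. Hence $w_4$ switches at time $t-4$ when its branch is driven by a suitable $(M+1)$-settled input. There are finitely many such inputs, so $t$ is bounded. This contradicts $w_0\in X$.

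Thus, from every vertex of $X$, a descending path in $X$ of length at most $5$ leads to a vertex with at least two children in $X$. Take such a vertex $w$ of depth at least $L+6$. The descending paths in $X$ that start at $w$ form a bushy subtree. By Claim~\ref{cl:near}, it lies in the $5$-neighbourhood of $\overline Z$. By Claim~\ref{cl:bushy}, this has probability $0$. \qed

\section{Fuses}\label{sc:fuses}

Put $\varepsilon_j=\PP(A>j)$ and $E_t=\sum_{j=0}^t\varepsilon_j\geq 1$. By Lemma~\ref{lm:A}, $E_t=o(t)$. If $\EE A<\infty$, then $E_t=O(1)$.

Fix a two-way infinite path $(v_i)_{i\in\mathbb Z}$ in $\TT$. The {\it site} $i$ consists of $v_i$ and the $k-1$ {\it side branches} rooted at its side neighbours. The initial opinions in different sites are independent. Let $A_i$ be the largest activity time of a side branch at site $i$, so that $\PP(A_i>j)\leq k\varepsilon_j$. An {\it $L$-window} is a set of six consecutive sites with $A_i\leq L$. Splitting an interval into blocks of six sites, we see that for every $\theta\in(0,1)$ there is $L\geq2$ such that
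\begin{equation}\label{eq:window}
\PP(\text{a given interval of $r$ sites contains no $L$-window})=O(\theta^r).
\end{equation}

\subsection{The probability of a fuse}

A {\it history} on an interval $I=[a,b]$ is the dynamics on the sites of $I$ for some inputs at $v_{a-1}$ and $v_{b+1}$. It is {\it primed} if, at all sufficiently large times, both inputs equal $-1$ and
$$
x_i=-1,\qquad S_i=1\qquad\text{for all }i\in I.
$$
In this state, a switch of $v_{i-1}$ to $1$ is enough to make $v_i$ switch. We define two events that depend only on the sites of $I$:
\begin{itemize}
\item $G(I)$: some history on $I$ is primed;
\item $F(I)$: the history with both inputs constantly $-1$ is primed, and in it $x_a$ and $x_b$ are constantly $-1$.
\end{itemize}
If $F(I)$ holds, we call $I$ a {\it fuse}. Both events hold by convention when $I$ is empty. Let $g(I)$ and $f(I)$ be their probabilities. Restricting and gluing histories, we get for adjacent disjoint intervals $I,J$
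\begin{equation}\label{eq:glue}
F(I)\cap F(J)\subseteq F(I\cup J)\subseteq G(I\cup J)\subseteq G(I)\cap G(J).
\end{equation}
Call the site $i$ {\it plain} if $\xi_0(v_i)=-1$, $k/2$ of its side branches are programmed to the constant $1$, and the other $k/2-1$ to the constant $-1$. This has some probability $\kappa>0$, and it implies $F(\{i\})$ and $A_i=2$.

\begin{claim}\label{cl:primed}
Suppose that the sites $i-2,\ldots,i+2$ belong to $I$ and satisfy $A_j\leq L$. Then, in every primed history on $I$, $x_i(t)=-1$ for all $t>L$.
\end{claim}

\begin{proof}
Otherwise $v_i$ switches at some time $t\geq L+3$ with $t\equiv i$. By Claim~\ref{cl:lock}(a) with $t'=\infty$, for some $j=i\pm1$ the values $x_j$ and $S_j$ eventually have the same sign. This is impossible in a primed history.
\end{proof}

\begin{lemma}\label{lm:lambda}
There is $\lambda\in(0,1]$ such that $f(I)=\Theta(\lambda^{|I|})$ and $g(I)=\Theta(\lambda^{|I|})$.
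\end{lemma}

\begin{proof}
Both $f$ and $g$ are invariant under even shifts. By~\eqref{eq:glue}, along even $m$ the sequence $f([1,m])$ is supermultiplicative, the sequence $g([1,m])$ is submultiplicative, and $\kappa^m\leq f([1,m])\leq g([1,m])$. By Fekete's lemma, $f([1,m])^{1/m}$ converges along even $m$ to some $\lambda\in[\kappa,1]$, and
\begin{equation}\label{eq:fekete}
f([1,m])\leq\lambda^m\leq g([1,m])\qquad\text{for even }m.
\end{equation}
Adding at most two sites to $I$, we deduce that $f(I)=O(\lambda^{|I|})$ and $g(I)=\Omega(\lambda^{|I|})$ for all intervals. Fix $L$ as in~\eqref{eq:window} with $\theta=\kappa/2$, and let $I^+$ be $I$ with $L+2$ sites added on each side. It remains to prove that
\begin{equation}\label{eq:compare}
g(I)=O(f(I^+)).
\end{equation}

For $J=[a,b]$, let $H(J)$ be the event that some primed history on $J$ has $x_{a-1},x_a,x_b,x_{b+1}$ equal to $-1$ after time $L$. We first show that $\PP(H(J))=O(f(J^+))$. There is a bounded number of possible pairs of inputs, so we may fix this pair. Let $y$ be the left input. For $0\leq r\leq L+1$ we impose the following on the site $a-1-r$:
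\begin{itemize}
\item $\xi_0(v_{a-1-r})=y_r$;
\item every side branch is programmed to have opinion $y_{t+r+1}$ at each time $t\leq L$; after time $L$, exactly $k/2$ of them have the constant opinion $1$ and the others have the constant opinion $-1$.
\end{itemize}
We do the same on the right. By Claim~\ref{cl:program}, these requirements have probability $\Omega(1)$, and they are independent of the sites of $J$.

Extend the history on $J$ by $x_{a-1-r}(t)=y_{t+r}$ for $0\leq r\leq L+2$, and symmetrically on the right. The majority rule holds at the new sites. Indeed, at a time $t\leq L$, the outer neighbour and all side neighbours of $v_{a-1-r}$ have opinion $y_{t+r+1}$. At a time $t>L$, both its neighbours on the path have opinion $-1$ and the side sum is $1$. For $r\geq L+1$ the trajectory is constantly $-1$. Thus $F(J^+)$ holds, as needed.

Now suppose that $G(I)$ holds. Then $I$ splits into three consecutive, possibly empty, intervals $I_1,J,I_2$ such that $I_1$ and $I_2$ contain no $L$-window and $H(J)$ holds (with $H(\varnothing)$ always true). Indeed, if $I$ has no $L$-window, take $I_1=I$. Otherwise, cut $I$ in the middle of its first $L$-window and in the middle of its last one, and apply Claim~\ref{cl:primed}. For a fixed splitting, the three conditions are independent. Adding plain sites, we have $\PP(H(J))=O(\kappa^{-|I_1|-|I_2|}f(I^+))$, also when $J$ is empty. So~\eqref{eq:window} gives
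$$
g(I)=O\Bigl(\sum_{r_1,r_2\geq0}2^{-r_1-r_2}f(I^+)\Bigr),
$$
which is~\eqref{eq:compare}.
\end{proof}

\subsection{From fuses to waves}

To carry a wave, a fuse has to be ready when the wave arrives. For $K\geq2$ and $I=[a,b]$, let $F_K(I)$ be the event that $F(I)$ holds and
$$
A_i\leq\ell_i:=K+\min(i-a,b-i)\qquad\text{for all }i\in I.
$$

\begin{claim}\label{cl:ready}
For every $\delta>0$ there is $K$ such that $\PP(F_K(I))=\Omega((\lambda e^{-\delta})^{|I|})$. If $\EE A<\infty$, then this also holds for $\delta=0$.
\end{claim}

\begin{proof}
Let $\delta>0$. By Lemma~\ref{lm:lambda}, there is $M$ such that $f(J)\geq2(\lambda e^{-\delta})^M$ whenever $|J|=M$. By Lemma~\ref{lm:A}, for large $K$ the probability that $J$ is a fuse with all $A_i\leq K$ is at least $(\lambda e^{-\delta})^M$. Split $I$ into such blocks and fewer than $M$ plain sites, and use~\eqref{eq:glue}.

For the second statement, note that $F(I)$ implies $G([a,i-1])$ and $G([i+1,b])$, and that these two events and $A_i$ are independent. Therefore,
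$$
\PP(F(I)\setminus F_K(I))=O\Bigl(\lambda^{|I|}\sum_{j\geq K}\varepsilon_j\Bigr),
$$
with a constant independent of $K$. For large $K$ this is at most $f(I)/2$.
\end{proof}

Given $K$, put $a=K+7$. The {\it trigger} is the sequence that equals $-1$ before time $a-1$ and $1$ from time $a-1$ on. It is $(K+6)$-settled.

\begin{claim}\label{cl:burn}
Let $I=[a,b]$ with $a=K+7$, and suppose that $F_K(I)$ holds. Let the left input be the trigger and the right input be constantly $-1$. Then, for every $i\in I$, the vertex $v_i$ switches to $1$ at time $i$, and $v_{i-1}$ is its only neighbour that switches to $1$ at time $i-1$. The same holds if the side branches at each site $i$ are truncated at height at least $\ell_i+5$.
\end{claim}

\begin{proof}
Let $\tilde x_i,\tilde S_i$ describe the history from the definition of $F(I)$. By Claim~\ref{cl:primed}, $\tilde x_i(t)=-1$ for $t>\ell_i+2$. (For $i$ near an end of $I$, first extend $I$ by two plain sites, which does not change the history on $I$.) By Claim~\ref{cl:trunc}(b), the truncations do not affect $\tilde x_i$ and $\tilde S_i$, and the side neighbours of $v_i$ do not switch after time $\ell_i+5$. As $\ell_i\leq i-7$, we have $\tilde x_i(i-2)=-1$ and $\tilde S_i(i-1)=1$, and no side neighbour of $v_i$ switches at time $i-1$.

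Now use the trigger. Induction on $t$ shows that $x_i(t)=\tilde x_i(t)$ whenever $t\leq i-2$ and $a-1\leq i\leq b+1$. So the side neighbours of $v_i$ are unaffected up to time $i-1$. In particular, $x_i(i-2)=x_{i+1}(i-1)=-1$ and $S_i(i-1)=1$. Starting from $x_{a-1}(a-1)=1$, induction on $i$ gives $x_i(i)=1$.
\end{proof}

\subsection{From waves to fuses}

We take the initial opinions on $T$ to be the restriction of those on $\TT$. The {\it height} of a vertex of $T$ is $h$ minus its distance from the root, and the {\it top} of a path in $T$ is its highest vertex.

\begin{lemma}\label{lm:wave}
In the dynamics on $\TT$ or on $T$, a given path $v_2\ldots v_t$ is a wave with probability at most $\lambda^te^{O(E_t)}$.
\end{lemma}

\begin{proof}
By symmetry it is enough to consider switches to $1$. Extend the path to a two-way infinite path in $\TT$. In this proof, let $\ell_i=\min(i,t-i)-8$. Call a site $i\in[2,t]$ {\it bad} if $A_i>\ell_i$, and, in the case of $T$, also if $v_i$ is the top of the path. The other sites of $[2,t]$ are {\it good}; they satisfy $10\leq i\leq t-10$. In $T$, the path descends from $v_i$ all the way to one of its ends, so the height of $v_i$ is at least $\min(i-2,t-i)$. Hence the side branches of a good site $i$ appear in $T$ as truncations of height at least $\ell_i+5$.

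Suppose that the path is a wave and that $[a,b]$ consists of at least seven good sites. We show that $G([a+3,b-3])$ holds. Let $i\in[a+2,b-2]$. By Claim~\ref{cl:trunc}(a) and Claim~\ref{cl:lock}(b) with $L=\ell_i+2$, we have $x_i(r)=-1$ for $\ell_i+2<r\leq i-2$. Define
$$
\tilde x_i(r)=\begin{cases}x_i(r),&r\leq i-2,\\-1,&r>i-2,\end{cases}
$$
and let $\tilde S_i$ be the side sum produced by the infinite side branches under the input $\tilde x_i$. By Claim~\ref{cl:trunc}(b), $\tilde S_i(r)=S_i(r)$ for $r\leq i-1$, and $\tilde S_i$ is constant from time $i-3$ on. As $x_i(i-2)=-1$, we have $S_i(i-3)\leq1$. As $x_i(i)=1$ and $x_{i+1}(i-1)=-1$, we have $S_i(i-1)\geq1$. So this constant equals $1$.

For $i\in[a+3,b-3]$, the new trajectories obey the majority rule at $v_i$. For $r\leq i-2$, the equation for $\tilde x_i(r)$ is the same as that for $x_i(r)$. For $r\geq i$, it reads $-1=\sign(-1-1+1)$. Thus they form a primed history, as required.

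Fix the set $\mathcal B$ of bad sites. Its complement in $[2,t]$ consists of at most $|\mathcal B|+1$ intervals. The events $G$ obtained for these intervals and the events that the sites of $\mathcal B$ are bad are independent. By Lemma~\ref{lm:lambda}, for some constant $C$ the probability of a wave is at most
$$
\sum_{\mathcal B}C^{|\mathcal B|+1}\lambda^{t-|\mathcal B|}\prod_{i\in\mathcal B}\PP(i\text{ is bad})
=C\lambda^t\prod_{i=2}^t\Bigl(1+\frac C\lambda\,\PP(i\text{ is bad})\Bigr).
$$
Finally, $\sum_i\PP(i\text{ is bad})=O(E_t)$.
\end{proof}

\section{Perfect $k$-ary trees: proof of Theorem~\ref{th:1}}\label{sc:th1}

Put $\rho=k\lambda$. Throughout this section, $\delta$ and $K$ are as in Claim~\ref{cl:ready} and $a=K+7$. Thus $\delta>0$ is arbitrary, and $\delta=0$ is allowed when $\EE A<\infty$.

\subsection{The infinite tree}

\begin{lemma}\label{lm:infinite}
For $t\geq a$, we have $\Omega(\rho^te^{-\delta t})\leq p_t\leq\rho^te^{O(E_t)}$.
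\end{lemma}

\begin{proof}
There are $O(k^t)$ paths $v_2\ldots v_t$ with $v_t=o$, so the upper bound follows from Lemma~\ref{lm:wave}.

For the lower bound, let $v_t=o$ and fix a neighbour $v_{t+1}$. There are $k^{t-a+1}$ ways to extend this edge to a path $v_{a-1}\ldots v_{t+1}$. For each of them, consider the event that $F_K([a,t])$ holds and that the branches rooted at $v_{a-1}$ and $v_{t+1}$, pointing away from the path, are programmed to the trigger and to the constant $-1$ respectively. It has probability $\Omega(\lambda^te^{-\delta t})$. By Claim~\ref{cl:burn}, on this event $o$ switches at time $t$, and the path can be recovered by tracing the switches backwards. Hence the events are disjoint, and we may add their probabilities.
\end{proof}

Since $E_t=o(t)$ and $\delta>0$ is arbitrary, $p_t^{1/t}\to\rho$. So $\rho_k=\rho\in(0,1]$ and $c_k\in(0,1]$. For later use, note that
$$
\Lambda=\Lambda(t):=k^{h-t/2}\rho^t=k^{(c_kD-t)/(2c_k)}.
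$$

\subsection{Upper bound}

\begin{lemma}\label{lm:upper}
For every $t\geq1$, we have $\PP(\tau\geq t)\leq\Lambda e^{O(E_t)}$.
\end{lemma}

\begin{proof}
If $\tau\geq t$, then some vertex switches at time $t+1$, so $T$ contains a wave $v_2\ldots v_{t+1}$. Suppose that its top has height $n$ and splits it into parts of lengths $\alpha$ and $\beta$. Then $\alpha+\beta=t-1$ and $n\geq\max(\alpha,\beta)$. There are $O(k^{h-n+t})$ paths with given $n,\alpha,\beta$. Summing over $n$ and then over $\alpha$, we get $O(k^{h+t/2})$ paths. The result follows from Lemma~\ref{lm:wave}, since $k^{h+t/2}\lambda^t=\Lambda$.
\end{proof}

\subsection{Lower bound}

As in~\cite{BZZ}, we look for a wave that climbs from near the leaves and then descends.

\begin{lemma}\label{lm:lower}
Let $R_t=\sum_{j=0}^t\rho^j$. For $1\leq t\leq D-2K-25$,
$$
\PP(\tau<t)\leq\exp\bigl(-\Omega(\Lambda e^{-2\delta t}R_t^{-2})\bigr).
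$$
\end{lemma}

\begin{proof}
Let $m=\lceil t/2\rceil$, $b=a+2m$ and $n=m+K+9$, so that $n\leq h-3$. We root $\TT$ at the root of $T$. Fix a vertex $u$ of height $n$, with parent $u'$ and grandparent $u''$, and fix two children $u_1,u_2$ of $u$.

\paragraph{An event that forces a long wave.}
Let $\Gamma$ be the event that
\begin{itemize}
\item $\xi_0(u)=-1$ and $\xi_0(u')=\xi_0(u'')=1$;
\item the branches at all children of $u'$ and $u''$, other than $u$ and $u'$, are programmed to the constant $1$;
\item half of the branches at the $k-2$ children of $u$ other than $u_1,u_2$ are programmed to the constant $1$, and half to the constant $-1$.
\end{itemize}
Then $\PP(\Gamma)=\Omega(1)$. On $\Gamma$, by induction on time, each of $u',u''$ always has at least $k$ neighbours with opinion $1$ in $T$. So the neighbours of $u$ other than $u_1,u_2$ have constant opinions with sum $1$. In other words, on a path through $u_1,u,u_2$, the vertex $u$ behaves exactly as at a plain site.

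Let $N_1$ be the number of descending paths $u_1=v_{a+m-1},\ldots,v_a,v_{a-1}$ such that $F_K([a,a+m-1])$ holds and the branch at $v_{a-1}$ is programmed to the trigger. Let $N_2$ be the number of descending paths $u_2=v_{a+m+1},\ldots,v_b,v_{b+1}$ such that $F_K([a+m+1,b])$ holds and the branch at $v_{b+1}$ is programmed to the constant $-1$. Note that $\Gamma$, $N_1$ and $N_2$ are independent.

Suppose that $\Gamma$ holds and $N_1,N_2>0$, and join two such paths through $v_{a+m}=u$. With a plain site in place of $u$, the event $F_K([a,b])$ would hold by~\eqref{eq:glue}. A site $i$ at distance $j\geq1$ from $u$ has $\ell_i=K+m-j$, and its side branches in $T$ have height $n-j-1\geq\ell_i+5$. The branches at $v_{a-1}$ and $v_{b+1}$ have height $K+8$ in $T$, which is enough for Claim~\ref{cl:program}. By Claim~\ref{cl:burn}, $v_b$ switches in $T$ at time $b$. Hence $\tau\geq b-1\geq t$.

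\paragraph{The probability of this event.}
Let $N$ be $N_1$ or $N_2$. There are $k^m$ candidate paths, so $\EE N=\Omega(\rho^me^{-\delta m})$ by Claim~\ref{cl:ready}. Consider two candidates that share exactly their first $r$ vertices, where $1\leq r\leq m$. There are $O(k^{2m-r})$ such pairs. If both paths are counted by $N$, then $G$ holds on their first $r-1$ sites, and on the $m-r$ sites of each path below the last common vertex. These three events depend on disjoint sets of vertices. By Lemma~\ref{lm:lambda}, they hold together with probability $O(\lambda^{2m-r})$. The pairs of equal paths contribute $\EE N=O(\rho^m)$. Therefore $\EE N^2=O(\rho^mR_t)$, and
$$
\PP(N>0)\geq\frac{(\EE N)^2}{\EE N^2}=\Omega(\rho^me^{-2\delta m}R_t^{-1}).
$$
So $\Gamma\cap\{N_1,N_2>0\}$ has probability $\Omega(\rho^te^{-2\delta t}R_t^{-2})$. It depends only on the initial opinions of the descendants of $u''$ in $\TT$. Choosing one vertex $u$ below each of the $\Omega(k^{h-t/2})$ vertices of height $n+2$, we get independent trials, and the lemma follows.
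\end{proof}

We can now complete the proof of Theorem~\ref{th:1}. Fix $\eta\in(0,c_k)$. For $t=\lceil(c_k+\eta)D\rceil$ we have $\Lambda\leq k^{-\eta D/2}$ and $E_t=o(D)$, so whp $\tau<t$ by Lemma~\ref{lm:upper}. For $t=\lfloor(c_k-\eta)D\rfloor$ we have $\Lambda\geq k^{\eta D/2}$ and $R_t\leq t+1$. Lemma~\ref{lm:lower} with $\delta=(\eta\ln k)/8$ shows that whp $\tau\geq t$. \qed

\section{Bounded fluctuations: proofs of Theorems~\ref{th:2} and~\ref{th:3}}\label{sc:th2}

\subsection{Proof of Theorem~\ref{th:2}}

\begin{lemma}\label{lm:equiv}
The conditions $\rho<1$, $\EE\sigma<\infty$ and $\EE A<\infty$ are equivalent.
\end{lemma}

\begin{proof}
If $\rho<1$, then $\EE\sigma\leq\sum_ttp_t<\infty$. If $\EE A<\infty$, then Lemma~\ref{lm:infinite} with $\delta=0$ gives $p_t=\Omega(\rho^t)$, and so $\rho<1$ by~\eqref{eq:fix}. For the remaining implication it is enough to show that, for large $t$,
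\begin{equation}\label{eq:tail}
\PP(A>t)=O\bigl(2^{-t/2}+\PP(\sigma\geq t/2)\bigr).
\end{equation}

Fix $L$ as in~\eqref{eq:window} with $\theta=1/(2k)$, and let $r=\lfloor t/2\rfloor$. Suppose that, under some input, the root switches spontaneously at a time $t_1>t$. Let $w_0w_1\ldots$ be the path from~\eqref{eq:descend}. By the union bound, the probability that some descending path from the root has no $L$-window among the sites of $w_1,\ldots,w_r$ is $O(2^{-r})$. Otherwise, let the first such window on our path consist of the sites of $w_{j-2},\ldots,w_{j+3}$. Then
\begin{itemize}
\item there is no $L$-window among the sites of $w_1,\ldots,w_j$;
\item by Claim~\ref{cl:lock}(b), the vertex $w_{j+1}$ switches at time $t_1-j-1\geq t/2$ when its branch is driven by a suitable $(L+1)$-settled input.
\end{itemize}
Fix $w_0,\ldots,w_{j+1}$. The first event has probability $O((2k)^{-j})$. Independently of it, by~\eqref{eq:settled}, some $(L+1)$-settled input makes $w_{j+1}$ switch at a time at least $t/2$ with probability $O(\PP(\sigma\geq t/2))$. Summing over the $k^{j+1}$ paths and then over $j$, we get~\eqref{eq:tail}.
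\end{proof}

The condition $c_k<1$ is the same as $\rho<1$, so the first statement of Theorem~\ref{th:2} follows. In this case $\EE A<\infty$. Hence $E_t=O(1)$ and $R_t=O(1)$, and we may take $\delta=0$. Lemmas~\ref{lm:infinite},~\ref{lm:upper} and~\ref{lm:lower} give the remaining statements. \qed

\subsection{Proof of Theorem~\ref{th:3}}

The inequality $c_2<1$ follows from Theorem~\ref{th:1} and the upper bound in~\cite{BZZ}, but there is also a short direct proof. Let $k=2$ and fix an edge $v_0v_1$ of $\TT$. For $m\geq1$ and each of the $2^m$ paths $v_0v_1\ldots v_{m+1}$, consider the event that
\begin{itemize}
\item $F([1,m])$ holds and $\xi_0(v_{m+1})=-1$;
\item the branch at $v_0$ that points away from $v_1$, and the branches at the two neighbours of $v_{m+1}$ off the path, are programmed to the constant $-1$.
\end{itemize}
It has probability $\Omega(\lambda^m)$. On this event, $v_0$ and $v_{m+1}$ always have opinion $-1$. Look at the limiting opinions in the class of $(v_0,0)$. For $1\leq i\leq m$, the neighbours of $v_i$ with limiting opinion $-1$ are exactly $v_{i-1}$ and $v_{i+1}$, while $v_{m+1}$ has three such neighbours. So the limiting opinions determine both $m$ and the path, and all these events are disjoint. Therefore $\sum_m(2\lambda)^m<\infty$, which means that $\rho_2<1$. The second statement of Theorem~\ref{th:3} now follows from Theorem~\ref{th:2}. \qed

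\section{Discussions}\label{sc:dis}

\paragraph{Is $c_k<1$ for every $k$?}
We expect so, and then $\tau-c_kD$ would be bounded in probability for every even $k$. By Theorem~\ref{th:2}, it is necessary and sufficient to show that $\EE\sigma<\infty$. Note that the theorem of~\cite{BCOTT} bounds the expected {\it number} of switches of a vertex. It does not bound the expected time of the last one, although it is quoted in that form in the introduction of~\cite{BZZ}.

\paragraph{The value of the constant.}
By~\eqref{eq:fekete} and Lemma~\ref{lm:lambda}, for every even $m$,
$$
k\,f([1,m])^{1/m}\leq\rho_k\leq k\,g([1,m])^{1/m},
$$
and both bounds are within $O(1/m)$ of $\rho_k$. We do not know a closed form for $\rho_k$, even for $k=2$. It would also be interesting to find the behaviour of $c_k$ as $k\to\infty$. In particular, is $c_k$ bounded away from zero?

\end{document}
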